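\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\comp}{\mathrm{c}}
\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\title[Energy flow and finite propagation]{Energy flow and finite propagation speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

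\begin{abstract}
We give a short proof of the theorem of Cowling and Martini that energy-preserving solutions of a formally self-adjoint first-order system propagate with at most unit speed for the associated sub-Finsler distance.
The proof follows the flow of the energy of a mollified solution, and never differentiates the distance function.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a formally self-adjoint differential operator of order one, acting on sections of a vector bundle over a manifold $M$, and let $u$ solve $\partial_t u = \I Du$.
If $u$ is initially supported in a compact set $K$, where can it be at time $t$?
And why should the answer involve curves, when a system does not in general transport its solutions along curves?

Cowling and Martini answered the first question in \cite[Theorem~7.4]{CM}.
The symbol of $D$ singles out a class of curves, called subunit, and travel time along these defines the control distance.
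For as long as the balls about $K$ remain compact, an energy-preserving solution is supported at time $t$ within distance $|t|$ of $K$.
There is no assumption of ellipticity, constant rank, bracket generation or completeness, so the distance may be infinite and discontinuous.

We prove this theorem in full (Theorem~\ref{thm:propagation}) by answering the second question: it is the \emph{energy} that moves along curves.
The density $|u|^2$ has a current $j(u)$, and the velocity $j(u)/|u|^2$ is subunit.
This velocity is too rough to have a flow.
But if $v$ is a mollification of $u$ and $\delta>0$, then
\[
X = \frac{j(v)}{|v|^2+\delta}
\]
is a subunit vector field of class $C^1$, whose flow transports $|v|^2+\delta$ up to a small error.
By the very definition of the distance, this flow moves no point farther than $t$ in time $t$.
The error does not involve derivatives of $X$, so we may pass to the limit without asking whether the flows converge.

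The proof in \cite{CM} is instead a weighted energy estimate, modelled on \cite[Proposition~10.3.1]{HR}, with a weight made from the distance function.
It requires the weak differentiability of this function, with a sharp bound \cite[Lemma~5.1 and Proposition~5.2]{CM}, together with product and chain rules for weak derivatives \cite[\S~3.2]{CM}.
None of this is needed here, nor are the riemannian approximants of \cite[Lemma~4.1]{CM}.
We keep two classical ingredients, Friedrichs' commutator estimate and the compactness of reachable sets, and prove both.
The commutator method of McIntosh and Morris \cite{MM} also starts from a Lipschitz weight, so to reach the control distance it needs a differentiability result of the same kind.
For subelliptic wave equations, the sharp bound goes back to Melrose \cite{Me}, and Burq and Zuily \cite{BZ} deduce it from the elliptic case by approximating both the operator and the distance.
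For hyperbolic systems in euclidean space, sharp bounds in terms of curves are proved in \cite{JMR,Ra}.

The idea of following the current has other sources.
For the Dirac equation, the integral curves of $j(u)/|u|^2$ are Bohm's trajectories \cite{Bo}, and Teufel and Tumulka \cite{TT} prove that they transport $|u|^2$ when $u$ is smooth.
Closest to our argument is the work of Eckstein and Miller \cite{EM}, who obtain the analogue of our inequality \eqref{eq:local} for Dirac wave packets in Minkowski space by invoking the superposition principle for the continuity equation.
Passing to a smooth positive density in order to have a flow is, in turn, the first step in the usual proof of that principle \cite[\S\S~8.1--8.2]{AGS}.
Our contribution is to observe that this step, applied to the solution itself, is all that the theorem of \cite{CM} requires.
No measure on a space of paths is constructed, and no existence or regularity theory for hyperbolic systems is used.

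\subsection{Notation and Background}

The manifold $M$ is smooth, $\sigma$-compact, $n$-dimensional and without boundary, and carries a smooth positive density $\D x$.
We fix a hermitean vector bundle $\EE$ of finite rank over $M$, with fibre inner product $\langle\cdot,\cdot\rangle$ linear in the first variable.
The inner product and norm of $L^2(\EE)$ are $\llangle\cdot,\cdot\rrangle$ and $\|\cdot\|$, while $\|f\|_A$ is the $L^2$ norm of $f$ over a set $A$.
Closures, supports and compactness always refer to the manifold topology.

The operator $D$ acts on sections of $\EE$, is of first order with smooth coefficients, and satisfies $\llangle Df,g\rrangle = \llangle f,Dg\rrangle$ for all $f,g\in C^\infty_\comp(\EE)$.
This identity extends $D$ to distributions.
The Hilbert space adjoint $D^*$ of $D|_{C^\infty_\comp(\EE)}$ is the restriction of this extension to $\{f\in L^2(\EE) : Df\in L^2(\EE)\}$.

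Divergences are taken relative to $\D x$.
We shall use Liouville's formula in the following form.
Let $X_t$ be a time-dependent vector field, of class $C^1$ on $[0,T]\times M$, that vanishes outside a fixed compact subset of $M$.
Its flow $\Phi_t$ consists of $C^1$ diffeomorphisms, whose jacobians $m_t$ satisfy $\partial_t m_t = ((\Div X_t)\circ\Phi_t)\,m_t$.
If $\rho\in C^1([0,T]\times M)$ and $K$ is compact, then integrating $\partial_t((\rho_t\circ\Phi_t)\,m_t)$ over $[0,T]\times K$ gives
\begin{equation}\label{eq:liouville}
\int_{\Phi_T(K)}\rho_T\,\D x - \int_K \rho_0\,\D x
= \int_0^T\!\!\int_{\Phi_t(K)} \bigl(\partial_t\rho_t + \Div(\rho_t X_t)\bigr)\,\D x\,\D t .
\end{equation}

\section{Symbols and energy currents}

The symbol $\sigma$ of $D$ assigns to each $\xi\in T^*_xM$ an endomorphism $\sigma(\xi)$ of $\EE_x$, linearly in $\xi$, according to the rule
\[
D(hf) = h\,Df + \sigma(\D h)f
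\]
for smooth real functions $h$ and smooth sections $f$.
Since $\sigma(\D h)$ is the commutator of two formally self-adjoint operators, $\sigma(\xi)$ is skew-adjoint.
Its operator norm $P(\xi)$ is a continuous function on $T^*M$, and a seminorm on each fibre.

The \emph{current} of $f\in C^\infty_\comp(\EE)$ is the smooth real vector field $j(f)$ given by
\[
\xi(j(f)) = -\I\,\langle\sigma(\xi)f,f\rangle \qquad\forall\ \xi\in T^*M .
\]
Up to sign, these fields appear in the proof of \cite[Proposition~5.2]{CM}, where they serve to differentiate Lipschitz functions.

\begin{lemma}\label{lem:current}
Suppose that $f\in C^\infty_\comp(\EE)$. Then
\[
|\xi(j(f))| \leq P(\xi)\,|f|^2 \quad\forall\ \xi\in T^*M,
\qquad\text{and}\qquad
\Div j(f) = -2\RE\langle \I Df,f\rangle .
\]
\end{lemma}

\begin{proof}
The inequality is immediate. For all real $h\in C^\infty_\comp(M)$,
\begin{align*}
\int_M \D h(j(f))\,\D x
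&= -\I\,\llangle D(hf) - h\,Df, f\rrangle \\
&= -\I\,\llangle hf,Df\rrangle + \I\,\llangle h\,Df,f\rrangle
= 2\int_M h\RE\langle \I Df,f\rangle\,\D x ,
\end{align*}
which is the formula for the divergence.
\end{proof}

\section{Weak solutions and mollifiers}

The \emph{solutions} of $\partial_t u=\I Du$ considered in \cite{CM} are the $C^1$ maps $t\mapsto u_t$ from an interval to $L^2(\EE)$ that take values in the domain of $D^*$ and satisfy $\partial_t u_t = \I D^*u_t$.
It costs nothing to allow a larger class.

\begin{definition}
A \emph{weak solution} on an interval $I$ is a continuous map $t\mapsto u_t$ from $I$ to $L^2(\EE)$ such that
\begin{equation}\label{eq:weak}
\frac{\D}{\D t}\llangle u_t,\psi\rrangle = \I\,\llangle u_t,D\psi\rrangle
\qquad\forall\ \psi\in C^\infty_\comp(\EE).
\end{equation}
It is \emph{energy-preserving} if $\|u_t\|$ is constant.
\end{definition}

Solutions are weak solutions.
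So is $\E^{\I t\tilde D}f$, for every self-adjoint extension $\tilde D$ of $D$ and every $f\in L^2(\EE)$.
The following approximation result is due to Friedrichs \cite{Fr}.

\begin{lemma}\label{lem:friedrichs}
Suppose that $u$ is a weak solution on $[0,T]$ and that $A\subseteq M$ is compact.
For $0<\delta\leq1$, there are sections $v^\delta_t\in C^\infty_\comp(\EE)$, of class $C^1$ in $(t,x)$ and supported in a fixed compact set, such that $v^\delta_t$ and $r^\delta_t = \partial_t v^\delta_t - \I Dv^\delta_t$ have the following properties.
\begin{enumerate}[(i)]
\item The norms $\|v^\delta_t\|$ and $\|r^\delta_t\|$ are bounded uniformly in $t$ and $\delta$.
\item For each $t$, $\|v^\delta_t-u_t\|_A\to0$ and $\|r^\delta_t\|_A\to0$ as $\delta\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose finitely many real smooth functions $\eta_\alpha$ whose sum $\chi$ is $1$ near $A$, each compactly supported in a chart with image $\R^n$ over which $\EE$ is trivialised.
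Take $\varphi\in C^\infty_\comp(\R^n)$ with integral $1$ and support in the unit ball, write $\varphi_\delta(x)=\delta^{-n}\varphi(x/\delta)$, and set
\[
J_\delta f = \sum_\alpha \varphi_\delta*(\eta_\alpha f)
\qquad\text{and}\qquad
C_\delta = DJ_\delta - J_\delta D .
\]
Here $f$ may be a distribution, and each convolution is formed in its own chart and extended by zero.

In one of the charts, write $D=\sum_k a_k\partial_k+b$ and $\eta=\eta_\alpha$.
Integration by parts shows that the corresponding summand of $C_\delta$ has the kernel
\begin{multline*}
\eta(y)\sum_k \bigl(a_k(x)-a_k(y)\bigr)(\partial_k\varphi_\delta)(x-y) \\
+ \varphi_\delta(x-y)\Bigl(\sum_k\partial_k(\eta a_k)(y) + \eta(y)\bigl(b(x)-b(y)\bigr)\Bigr).
\end{multline*}
This vanishes unless $y\in\supp\eta$ and $|x-y|\leq\delta$, and is therefore $O(\delta^{-n})$, because the $a_k$ are locally Lipschitz.
By Young's inequality, the $C_\delta$ are uniformly bounded on $L^2(\EE)$, and so are the $J_\delta$.
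If $f\in C^\infty_\comp(\EE)$, then $J_\delta f\to\chi f$ in $C^1$ and $J_\delta Df\to\chi Df$ uniformly, whence
\[
\|J_\delta f-f\|_A\to0 \qquad\text{and}\qquad \|C_\delta f\|_A\to0 .
\]
By density and uniform boundedness, these limits hold for all $f\in L^2(\EE)$.

Now set $v^\delta_t=J_\delta u_t$.
Each component of $J_\delta f(x)$ is the pairing of $f$ with a test section, so \eqref{eq:weak} gives $\partial_t v^\delta_t=\I J_\delta Du_t$, that is, $r^\delta_t=-\I C_\delta u_t$.
Since $J_\delta$ and $J_\delta D$ have smooth compactly supported kernels and $u$ is continuous in $L^2(\EE)$, the section $v^\delta$ has the stated regularity.
Parts (i) and (ii) follow from the previous paragraph.
\end{proof}

\section{The control distance and reachable sets}

A vector $w\in T_xM$ is \emph{subunit} if $|\xi(w)|\leq P(\xi)$ for all $\xi\in T^*_xM$; in the notation of \cite{CM}, this says that $P^*(w)\leq1$.
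An absolutely continuous curve is subunit if its velocity is subunit almost everywhere.
The \emph{control distance} $\varrho_D(x,y)\in[0,\infty]$ is the infimum of those $T$ for which a subunit curve $[0,T]\to M$ joins $x$ to $y$.
For a compact set $K$, write
\begin{align*}
\bar B_D(K,R) &= \{y\in M : \inf\nolimits_{x\in K}\varrho_D(x,y)\leq R\},\\
R_D(K) &= \sup\{R>0 : \bar B_D(K,R)\text{ is compact}\}.
\end{align*}

\begin{definition}
The \emph{reachable set} $A_T(K)$ is the set of all endpoints $\gamma(T)$ of subunit curves $\gamma\colon[0,T]\to M$ such that $\gamma(0)\in K$.
\end{definition}

A subunit curve may be prolonged by standing still, so
\begin{equation}\label{eq:inclusions}
K\subseteq A_S(K)\subseteq\bar B_D(K,S)\subseteq A_T(K)
\qquad\text{when $0\leq S<T$.}
\end{equation}
The only geometric fact that we need is the following standard one, which goes back to Filippov \cite{Fi}; compare \cite[\S~4.1]{CM}.

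\begin{lemma}\label{lem:compact}
Suppose that $K$ is compact and $A_T(K)$ has compact closure. Then $A_T(K)$ is compact.
\end{lemma}

\begin{proof}
Take subunit curves $\gamma_m\colon[0,T]\to M$ starting in $K$; they all lie in $A_T(K)$.
Fix a riemannian metric.
Over the compact closure of $A_T(K)$, we have $P(\xi)\leq\kappa|\xi|$ for some constant $\kappa$, so subunit vectors there have length at most $\kappa$.
By the Arzel\`a--Ascoli theorem, a subsequence of the $\gamma_m$ converges uniformly to a Lipschitz curve $\gamma$ starting in $K$.

For every smooth real function $h$ on $M$ and all $s<t$ in $[0,T]$,
\[
|h(\gamma_m(t))-h(\gamma_m(s))| \leq \int_s^t P(\D h)(\gamma_m(\tau))\,\D\tau .
\]
As $P(\D h)$ is continuous, $\gamma$ satisfies the same inequality.
Dividing by $t-s$ and letting $t\to s$, we find that $|\D h(\gamma'(s))|\leq P(\D h)(\gamma(s))$ for all $h$, whenever $\gamma'(s)$ exists.
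Hence $\gamma$ is subunit, and the subsequence of endpoints converges to $\gamma(T)\in A_T(K)$.
\end{proof}

By \eqref{eq:inclusions}, $\bar B_D(K,R)=\bigcap_{R<S\leq T}A_S(K)$ when $R<T$, so the lemma shows that
\begin{equation}\label{eq:radius}
R_D(K)=\sup\{T>0 : A_T(K)\text{ has compact closure}\}.
\end{equation}
The bound on speeds in its proof also shows that any neighbourhood of $K$ contains $A_T(K)$ for small $T$; thus $R_D(K)>0$.
One says that $D$ is \emph{complete} if every $\bar B_D(K,R)$ has compact closure, or equivalently, if $R_D(K)=\infty$ for all compact $K$.

\section{Finite propagation speed}

We first show that the energy initially in $K$ stays in the reachable set.
For this, the solution need not preserve energy or have compact support.

\begin{theorem}\label{thm:local}
Suppose that $K$ is compact, that $0<T<R_D(K)$, and that $u$ is a weak solution on $[0,T]$. Then $A_T(K)$ is compact, and
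\begin{equation}\label{eq:local}
\|u_0\|_K \leq \|u_T\|_{A_T(K)} .
\end{equation}
\end{theorem}

\begin{proof}
Write $A$ for $A_T(K)$.
This set lies in a compact ball, so is compact by Lemma~\ref{lem:compact}.
Take $v=v^\delta$ and $r=r^\delta$ as in Lemma~\ref{lem:friedrichs}, and define
\[
\rho_t=|v_t|^2+\delta
\qquad\text{and}\qquad
X_t=j(v_t)/\rho_t .
\]
The field $X$ is of class $C^1$ and compactly supported; let $\Phi_t$ be its flow.
By the inequality in Lemma~\ref{lem:current}, $X_t$ is subunit everywhere.
Thus the flow lines are subunit curves, and
\[
\Phi_t(K)\subseteq A \qquad\forall\ t\in[0,T].
\]
By the identity in the same lemma,
\[
\partial_t\rho_t+\Div(\rho_tX_t)
= 2\RE\langle\partial_tv_t,v_t\rangle-2\RE\langle\I Dv_t,v_t\rangle
= 2\RE\langle r_t,v_t\rangle .
\]
Liouville's formula \eqref{eq:liouville} therefore gives
\[
\|v_0\|_K^2
\leq \int_K\rho_0\,\D x
\leq \|v_T\|_A^2+\delta\int_A\D x+2\int_0^T\|r_t\|_A\,\|v_t\|_A\,\D t .
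\]
Let $\delta\to0$.
By Lemma~\ref{lem:friedrichs} and dominated convergence, the left-hand side tends to $\|u_0\|_K^2$ and the right-hand side to $\|u_T\|_A^2$.
\end{proof}

\subsection{Propagation of supports}

The theorem of Cowling and Martini follows at once.

\begin{theorem}\label{thm:propagation}
Suppose that $K$ is compact, and that $u$ is an energy-preserving weak solution on an interval $I$ containing $0$, with $\supp u_0\subseteq K$. Then
\[
\supp u_t\subseteq A_{|t|}(K)\subseteq\bar B_D(K,|t|)
\]
for all $t\in I$ such that $|t|<R_D(K)$.
\end{theorem}

\begin{proof}
If $t>0$, then Theorem~\ref{thm:local} gives
\[
\|u_t\|=\|u_0\|=\|u_0\|_K\leq\|u_t\|_{A_t(K)},
\]
so $u_t$ vanishes almost everywhere outside the compact set $A_t(K)$.
If $t<0$, apply this to $s\mapsto u_{-s}$, which is a weak solution for $-D$; the subunit curves are unchanged.
\end{proof}

\subsection{Self-adjointness, existence and uniqueness}

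Inequality \eqref{eq:local} also yields the two companion results \cite[Corollary~6.2 and Theorem~7.5]{CM}.
The use of the evolution equation to exclude deficiency vectors follows Chernoff \cite{Ch}, and the use of a cutoff to prove existence follows \cite{CM}.

\begin{corollary}\label{cor:selfadjoint}
Suppose that $D$ is complete. Then $D$ is essentially self-adjoint on $C^\infty_\comp(\EE)$.
\end{corollary}

\begin{proof}
If $D^*f=\I f$, then $u_t=\E^{-t}f$ is a solution.
By \eqref{eq:local}, $\|f\|_K\leq\E^{-1}\|f\|$ for all compact $K$, so $f=0$.
The same applies to $-D$, so both deficiency spaces are trivial.
\end{proof}

\begin{corollary}
Suppose that $f\in L^2(\EE)$ is supported in a compact set $K$.
Then there is an energy-preserving weak solution $u$ on $\left]-R_D(K),R_D(K)\right[$ with $u_0=f$, and every energy-preserving weak solution with datum $f$ agrees with $u$ where both are defined.
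If $Df\in L^2(\EE)$, then $u$ is a solution.
\end{corollary}

\begin{proof}
Let $u$ and $\tilde u$ be energy-preserving weak solutions with datum $f$, both defined at $t$, where $0<t<R_D(K)$.
Inequality \eqref{eq:local}, applied to $u+\tilde u$, gives $2\|f\|\leq\|u_t+\tilde u_t\|$, so
\[
\|u_t-\tilde u_t\|^2=4\|f\|^2-\|u_t+\tilde u_t\|^2\leq0
\]
by the parallelogram law.
Negative times are treated by reversal.

It now suffices to prove existence on $[-T,T]$ when $0<T<R_D(K)$.
Take $\eta\in C^\infty_\comp(M)$ with values in $[0,1]$ and equal to $1$ near $A_T(K)$.
The operator $D_\eta=\eta D\eta$ is formally self-adjoint, with symbol $\eta^2\sigma$.
Its subunit curves are subunit for $D$, and are constant unless they lie in $\supp\eta$.
Hence $D_\eta$ is complete, and $u_t=\exp(\I tD_\eta^*)f$ is defined by Corollary~\ref{cor:selfadjoint}.
When $|t|\leq T$, Theorem~\ref{thm:propagation} for $D_\eta$ shows that $u_t$ is supported in $A_T(K)$, near which $D_\eta=D$.
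So $u$ is an energy-preserving weak solution for $D$ on $[-T,T]$.
Finally, if $Df\in L^2(\EE)$, then $f$ lies in the domain of $D_\eta^*$, so $u$ is of class $C^1$ and $\partial_tu_t=\I D_\eta^*u_t=\I D^*u_t$.
\end{proof}

\section{Examples}

We compute the flow for wave equations, and then check that the hypotheses of Theorem~\ref{thm:propagation} are needed.

\subsection{Sums of squares}

Let $Y_1,\dots,Y_l$ be arbitrary smooth real vector fields on $M$, with formal adjoints $Y_k^+$.
On the trivial bundle with fibre $\C\oplus\C^l$, define
\[
D(f,g)=\Bigl(\sum_kY_k^+g_k,\ Y_1f,\dots,Y_lf\Bigr).
\]
If $\partial_t^2w+\sum_kY_k^+Y_kw=0$, then $u=(\partial_tw,\I Y_1w,\dots,\I Y_lw)$ satisfies $\partial_tu=\I Du$.
Here $P(\xi)^2=\sum_k\xi(Y_k)^2$, so $\varrho_D$ is the Carnot--Carath\'eodory distance of the $Y_k$.
For $v=(f,g)$, the field in the proof of Theorem~\ref{thm:local} is
\[
X=\sum_kc_kY_k,
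\qquad\text{where}\qquad
c_k=\frac{2\IM(f\bar g_k)}{|f|^2+|g|^2+\delta} .
\]
Clearly $\sum_kc_k^2\leq1$.
Thus the mollified solution itself supplies the controls of the horizontal curves along which its energy travels.

\subsection{An interval}

Let $M=\left]0,1\right[$ and $D=\I\,\D/\D x$.
Then $\varrho_D$ is the usual distance, and $u_t(x)=F(x-t)$ is a solution for every smooth function $F$ on $\R$.
If $F$ is nonzero and supported in $[-1,0]$, with $0\in\supp F$, then $u_0=0$ but $u_t\neq0$ for small positive $t$.
So the hypothesis on the energy cannot be dropped.
Next, let $F$ be nonzero and $1$-periodic, with $u_0$ supported in $K=[3/4,7/8]$.
Then $u$ is energy-preserving and $R_D(K)=1/8$, but $u_{1/4}$ is supported in $\left]0,1/8\right]$, which is disjoint from $\bar B_D(K,1/4)$.
So the restriction on $t$ cannot be dropped either.

\end{document}
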